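\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\esi}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Twisted multiplicity one for complex symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

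\begin{abstract}
Let $G$ be a connected complex reductive group, $\theta$ an involution of $G$, and $G_0$ the identity component of $G^\theta$. We prove that $\dim\Hom_{G_0}(\pi,\chi)\le1$ for every irreducible Casselman--Wallach representation $\pi$ of $G$ and every character $\chi$ of $G_0$. The case $\chi=1$ is van Dijk's conjecture. We also prove uniqueness of twisted linear periods of $\GL_n(\R)$ for all characters. This removes the exceptional characters from a theorem of Chen and Sun over both Archimedean fields. The two hardest exceptional pairs are treated by means of the index of representations of centralisers of nilpotent elements.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive algebraic group, regarded also as a real Lie group. Let $\theta$ be an algebraic involution of $G$ and $G_0$ the identity component of $G^\theta$. A {\it representation} of $G$ will mean a Casselman--Wallach representation, and a {\it character} will mean a continuous homomorphism to $\C^\times$. The pair $(G,G_0)$ is a {\it Gelfand pair} if
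\begin{equation}\label{mult}
\dim\Hom_{G_0}(\pi,\chi)\le 1
\end{equation}
for all irreducible $\pi$ and $\chi=1$. The twisted multiplicity one problem asks whether (\ref{mult}) holds for all characters $\chi$ of $G_0$.

Van Dijk conjectured that complex symmetric pairs are Gelfand pairs, see \cite{vD,AG}. Aizenbud and Gourevitch (\cite{AG}) reduced this to a question about distributions on isotropy representations, and many pairs were treated in \cite{AG,AG2,A}. Rubio (\cite{Ru}) settled eight of the twelve exceptional pairs and reduced the conjecture to a short list of cases. The author recalls a 2026 preprint (by Y.~Li, J.~Xu, and J.~Yu, if the recollection is right) that completes this list, using nilpotent orbits and torus characters in type ${\bf E}_7$. It could not be consulted and is not used here. No priority is claimed for $\chi=1$.

Much less is known about non-trivial characters. The most studied case is that of {\it twisted linear periods}, i.e., of $\GL_p(F){\times}\GL_q(F)\subset\GL_{p+q}(F)$ for a local field $F$ of characteristic zero. For $\chi=1$, uniqueness is due to Jacquet--Rallis (\cite{JR}) and Aizenbud--Gourevitch (\cite{AG}). For $p=q$, Chen and Sun (\cite{CS}) proved it for all $\chi$ outside a countable set. In this paper no characters are excluded.

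\begin{thm}\label{main}
Inequality (\ref{mult}) holds for every pair $(G,G_0)$ as above, every irreducible representation $\pi$ of $G$, and every character $\chi$ of $G_0$.
\end{thm}

\begin{thm}\label{real}
Let $\pi$ be an irreducible representation of $\GL_{p+q}(\R)$ and $\chi$ any character of $H=\GL_p(\R){\times}\GL_q(\R)$. Then $\dim\Hom_H(\pi,\chi)\le1$.
\end{thm}

Theorem~\ref{main} is deduced from a linear statement. Let $\g=\g_0\oplus\g_1$ be the grading of $\g={\rm Lie}\,G$ defined by $\theta$. Fix a Cartan subspace $\gt c\subset\g_1$, set $r=\dim\gt c$, and let $M$ be the centraliser of $\gt c$ in $G_0$.

\begin{thm}\label{local}
Let $\sigma$ be an automorphism of $\g$ that commutes with $\theta$ and fixes $\gt c$ pointwise. Let $\nu$ be a character of $G_0$ that is trivial on $M$ and has a $\sigma$-invariant differential. Then every $(G_0,\nu)$-equivariant tempered distribution on $\g_1$ is $\sigma$-invariant.
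\end{thm}

We first test distributions against polynomial multiples of a Gaussian, as in Howe's work on dual pairs (\cite{Ho}). This turns Theorem~\ref{local} into a question about the commuting scheme of $\g_1$ and its quantisation. Classical invariant theory and a theorem of Levasseur and Stafford (\cite{LS}) then leave two pairs,
\begin{equation}\label{two}
({\bf E}_6,\gt{so}_{10}{\oplus}\C)\quad\text{and}\quad({\bf E}_7,{\bf E}_6{\oplus}\C).
\end{equation}

For these we use the scheme by which de Graaf and Yakimova (\cite{dGY}) test good index behaviour. Semisimple elements are removed by passing to slices. For each nilpotent $e\in\g_1$, the generic rank of the action of the centraliser $\g_{0,e}$ on $\g_{1,e}$ is then compared with the value predicted by $r$. Recall that $\ind(\gt q,V)$ is the minimal codimension of $\gt q{\cdot}\xi$ in $V^*$, where $\xi\in V^*$. Good index behaviour means that $\ind(\g_{0,e},\g_{1,e})=r$ for all $e$. We need the dual equality $\ind(\g_{0,e},\g_{1,e}^*)=r$. It produces smooth points of the commuting scheme (cf.~\cite{Bu}), and such points rule out submodules with nilpotent support in the quantisation. For the non-even orbits that remain, a weight calculation in $\g_{1,e}$ is used instead. No computer is needed.

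Our method is Archimedean and says nothing about $p$-adic fields.

\section{Some remarks on equivariant distributions}

Let $V$ be a Euclidean space and $\C[V]$ the algebra of complex-valued polynomials on it. Let $H\subset\GL(V)$ be a closed subgroup and set $K=H\cap\Or(V)$. Let $I\subset\C[V]$ be the ideal generated by the forms $q_X(v)=(Xv,v)$ with $X\in{\rm Lie}\,H$. Set $\gamma(v)=e^{-(v,v)}$. The space $\C[V]\gamma$ is dense in the Schwartz space of $V$.

\begin{lm}\label{gauss}
Let $\nu$ be a character of $H$. Let $\sigma\in\Or(V)$ be an element of finite order that normalises $H$ and fixes $\nu$. Suppose that $\sigma$ fixes all $K$-semi-invariants of weight $\nu^{-1}$ in $\C[V]/I$. Then every $(H,\nu)$-equivariant tempered distribution on $V$ is $\sigma$-invariant.
\end{lm}
\begin{proof}
Otherwise there is such a distribution $u\ne0$ with $\sigma u=\zeta u$ and $\zeta\ne1$. Set $\ell(P)=\langle u,P\gamma\rangle$ and let $d$ be the lowest degree in which $\ell$ is non-zero. Take $P$ homogeneous of degree $d-2$. The derivative of $P\gamma$ along the vector field $v\mapsto Xv$ is $(P'-2q_XP)\gamma$, where $P'$ has degree $d-2$. By equivariance, the value of $u$ on it is a multiple of $\ell(P)=0$. Hence $\ell(q_XP)=0$.

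Thus $\ell$ induces a non-zero functional on $(\C[V]/I)_d$, semi-invariant under the compact group generated by $K$ and $\sigma$. By complete reducibility, $(\C[V]/I)_d$ contains a $K$-semi-invariant of weight $\nu^{-1}$ with $\sigma$-eigenvalue $\zeta^{-1}$. This is a contradiction.
\end{proof}

We return to Theorem~\ref{local}. Since $\sigma$ fixes $\gt c$, it is the identity on the central part of $\g_1$, and it preserves each minimal $\theta$-stable ideal of $[\g,\g]$ on which $\theta$ is non-trivial. Pairing a distribution with Schwartz functions in the other variables, we may treat these ideals one at a time. Until Section~\ref{global} we therefore assume that $(\g,\g_0)$ is irreducible. As $\nu|_M=1$, we may take $G$ to be adjoint and multiply $\sigma$ by any element of $M$. The automorphisms that commute with $\theta$ and fix $\gt c$ pointwise form an algebraic group whose identity component lies in $M$. Hence we may also assume that $\sigma$ has finite order. Note that $\sigma$ acts trivially on $\C[\g_1]^{G_0}$, by the Chevalley restriction theorem.

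Let $\gt C\subset\g_1{\times}\g_1$ be the scheme defined by $[x,y]=0$, and let $\cR$ be its coordinate ring. We do not assume that $\cR$ is reduced. Choose a compact real form of $\g$ stable under $\theta$ and $\sigma$, with conjugation $x\mapsto-x^*$. The Killing form $\kappa$ gives a norm $\kappa(x,x^*)$ on $V=\g_1$. Polynomials on the real space $V$ are polynomials in $x$ and $y=x^*$, and $I$ is generated by the coordinates of $[x,x^*]$. Thus $\C[V]/I=\cR$, and Lemma~\ref{gauss} reads as follows.

\begin{cl}\label{class}
If $\sigma$ acts trivially on $\cR^{G_0}$, then Theorem~\ref{local} holds for $\nu=1$. If $\sigma$ acts trivially on the invariants of the derived group $G_0'$ in $\cR$, then it holds for all $\nu$.
\end{cl}

There is also a quantum version. Let $\cD$ be the algebra of holomorphic differential operators on $\g_1$ with polynomial coefficients. We regard $\g_0$ as a space of vector fields in $\cD$ and set
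$$
\cM=\cD/\cD\g_0,\qquad \cA=\cM^{G_0}.
$$
For the order filtration, ${\rm gr}\,\cM$ is a quotient ring of $\cR$.

\begin{lm}\label{quant}
If $\sigma$ acts trivially on $\cA$, then Theorem~\ref{local} holds for $\nu=1$.
\end{lm}
\begin{proof}
In orthonormal coordinates, $z^\alpha\partial^\beta\gamma=\pm z^\alpha\bar z^\beta\gamma$. Hence an invariant tempered distribution $u$ is determined by the functional $\ell(P)=\langle u,P\gamma\rangle$ on $\cD$.

Let $X$ belong to the compact form of $\g_0$, and let $X'$, $X''$ be the holomorphic and antiholomorphic parts of its vector field. Both annihilate $u$, because $G_0$ is a complex group. Since $(X'+X'')\gamma=0$, we have $X''P\gamma=PX''\gamma=-PX'\gamma$. Therefore $\ell$ vanishes on $\g_0\cD+\cD\g_0$. It factors through $\cM/\g_0\cM\cong\cA$ and is thereby $\sigma$-invariant.
\end{proof}

Next we give a test for the hypothesis of Lemma~\ref{quant}. For $x\in\g_1$, let $\g_x$ be the centraliser of $x$ and set $\g_{i,x}=\g_x\cap\g_i$. By \cite{KR}, there are finitely many nilpotent $G_0$-orbits in $\g_1$, and
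\begin{equation}\label{KR}
\dim\g_{0,x}-\dim\g_{1,x}=\dim\g_0-\dim\g_1=\dim M-r .
\end{equation}
The Killing form identifies $(\g_1/[\g_0,x])^*$ with $\g_{1,x}$. Consider the following conditions on a nilpotent $e\in\g_1$.
\begin{itemize}
\item[\sf(a)] The space $\g_{1,e}$ contains a non-nilpotent element.
\item[\sf(b)] The element $e$ is even and $\ind(\g_{0,e},\g_{1,e}^*)=r$.
\item[\sf(c)] There is no non-zero $\g_{0,e}$-invariant polynomial differential form of top degree on $\g_{1,e}$.
\end{itemize}
Set $\gt C_0=\overline{G_0{\cdot}(\gt c{\times}\gt c)}$. This is an irreducible subvariety of $\gt C$ of dimension $\dim\g_1+r$.

\begin{lm}\label{smooth}
Let $e\in\g_1$ be an even nilpotent element. Then $\{e\}{\times}\g_{1,e}\subset\gt C_0$. Condition {\sf(b)} holds if and only if $\dim(\g_{0,e})_y=\dim M$ for some $y\in\g_{1,e}$. For such $y$, the scheme $\gt C$ is smooth at $(e,y)$ and coincides with $\gt C_0$ near this point.
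\end{lm}
\begin{proof}
The first assertion is known (cf.~\cite{PY}). Include $e$ in an $\gt{sl}_2$-triple $(e,h,f)$ with $h\in\g_0$ and $f\in\g_1$. For $t\ne0$, the element $s_t=e+t^2f$ is conjugate to $th$. As $e$ is even, $\dim\g_{s_t}$ is independent of $t\in\C$, and by (\ref{KR}) so is $\dim\g_{1,s_t}$. For $t\ne0$, a generic element of $\g_{1,s_t}$ is semisimple, whence $\{s_t\}{\times}\g_{1,s_t}\subset\gt C_0$. Now let $t$ tend to $0$.

The cokernel of the differential of the commutator map at $(e,y)$ is dual to $(\g_{0,e})_y$. By (\ref{KR}), the tangent space of $\gt C$ at $(e,y)$ has dimension
$$
\dim\g_1+r+\dim(\g_{0,e})_y-\dim M=\dim\g_1+\dim(\g_{1,e}/[\g_{0,e},y]).
$$
This number is at least $\dim\gt C_0$. The remaining assertions follow.
\end{proof}

For $s\in\gt c$, let $\gt C(s)$ and $\cR(s)$ be the analogues of $\gt C$ and $\cR$ for the slice $(\g_s,\g_{0,s})$.

\begin{prop}\label{test}
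Suppose that $\sigma$ acts trivially on $\cR(s)^{\g_{0,s}}$ for all non-zero $s\in\gt c$, and that each nilpotent $e\in\g_1$ satisfies {\sf(a)}, {\sf(b)}, or {\sf(c)}. Then $\sigma$ acts trivially on $\cA$.
\end{prop}
\begin{proof}
{\bf 1.} We show first that $E=(\sigma-1)\cA$ is finite-dimensional. Take $F\in(\sigma-1)\cR^{G_0}$ and $0\ne s\in\gt c$. By assumption, $F$ restricts to zero in $\cR(s)$. Let $U\subset\g_{1,s}$ be the open set of those $x$ for which ${\rm ad}\,x$ is invertible on $\g/\g_s$. It contains all elements of $\g_1$ with semisimple part $s$. The morphism $G_0{\times}U\to\g_1$ is smooth, and the base change of the first projection $\gt C\to\g_1$ along it is $G_0\times\gt C(s)|_U$. The pull-back of $F$ is zero. By flatness, the germ of $F$ is zero at every $(x,y)\in\gt C$ with $x$ non-nilpotent. By symmetry, the same holds if $y$ is non-nilpotent.

If $x$ and $y$ are both nilpotent, then a one-parameter subgroup of $G_0$ coming from an $\gt{sl}_2$-triple of $x$ contracts $(x,y)$ to $(0,y_0)$ with $y_0$ nilpotent. Hence $0\in\overline{G_0{\cdot}(x,y)}$. The ideal of $\cR^{G_0}$ generated by all the $F$'s is therefore supported at one point, and so it is finite-dimensional. Since ${\rm gr}\,E$ is a quotient of $(\sigma-1)\cR^{G_0}$, the claim follows.

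{\bf 2.} Assume that $E\ne0$ and set $N=\cD E\subset\cM$. We use standard facts on $\cD$-modules, see \cite{HTT}. The space $E$ is graded by $\deg z_i=1$, $\deg\partial_i=-1$. Invariant polynomials and invariant operators with constant coefficients are fixed by $\sigma$, so they preserve $E$. The homogeneous ones of non-zero degree act on it nilpotently. Also $\g_0E=0$. Hence the characteristic variety ${\rm Ch}(N)$ consists of commuting pairs of nilpotent elements. It lies in the union of the conormal bundles of the nilpotent orbits, and $\dim{\rm Ch}(N)\le\dim\g_1$.

Choose an orbit $O=G_0{\cdot}e$ that is open in the support of $N$. By Kashiwara's equivalence, near $O$ the module $N$ is the direct image of a non-zero vector bundle $N'$ on $O$ with a flat connection. In particular, $\{e\}{\times}\g_{1,e}\subset{\rm Ch}(N)$. Thus {\sf(a)} fails for $e$.

{\bf 3.} Near $O$, filter $N$ by the annihilators of the powers of the ideal of $O$. The graded pieces are $S^k\mathcal N\otimes\det\mathcal N\otimes N'$, where $\mathcal N$ is the normal bundle of $O$. Vector fields tangent to $O$ act on the first two factors by the Lie derivative and on the last one by the connection. Some element of $E$ is non-zero near $O$. Its leading term is a section annihilated by $\g_0$, and we may assume that it is non-zero at $e$. The vector fields from $\g_{0,e}$ vanish at $e$, so they act trivially on the fibre of $N'$. We get a non-zero $\g_{0,e}$-invariant in $S^k(\g_{1,e}^*)\otimes\det\g_{1,e}^*$. Thus {\sf(c)} fails.

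{\bf 4.} An operator $P\in\cD\g_0$ annihilates $\exp(tF)$ for all $F\in\C[\g_1]^{G_0}$ and $t\in\C$. Its symbol therefore vanishes at all points $(x,d_xF)$. For generic $x\in\gt c$, the differentials $d_xF$ fill $\gt c$. Hence ${\rm Spec}({\rm gr}\,\cM)$ is a closed subscheme of $\gt C$ containing $\gt C_0$.

Suppose that {\sf(b)} holds and take $y$ as in Lemma~\ref{smooth}. The local ring of ${\rm gr}\,\cM$ at $(e,y)$ is then a domain of dimension $\dim\g_1+r$. The ideal ${\rm gr}\,N\subset{\rm gr}\,\cM$ has support ${\rm Ch}(N)$, which is of smaller dimension. Hence this ideal is zero at $(e,y)$, although $(e,y)\in{\rm Ch}(N)$. So {\sf(b)} fails as well, contrary to the assumption.
\end{proof}

\section{The classical types}

We use Cartan's names for the symmetric pairs. Matrices and traces refer to the defining representation $\mathbb V$ of $\g$.

\begin{prop}\label{traces}
Suppose that $(\g,\g_0)$ is of type AIII, CII, or DIII, or is $(\gt{so}_{p+q},\gt{so}_p{\oplus}\gt{so}_q)$ with $p>q$. Then $\cR^{G_0}$ is generated by the functions $\tr(x^iy^j)$, and $\sigma$ acts on it trivially. In the last case, we also have $\cR^{\SO_p}=\cR^{\Or_p}$.
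\end{prop}
\begin{proof}
The involution $\theta$ is conjugation by a matrix $\esi$ with $\esi^2=1$. Let $\hat G$ be $\GL(\mathbb V)$, ${\rm Sp}(\mathbb V)$, or $\Or(\mathbb V)$, and let $\hat G_0$ be the centraliser of $\esi$ in it. The $\hat G_0$-invariants on $\g_1{\times}\g_1$ are the $\hat G$-invariants on the closed subvariety $\hat G{\cdot}(\{\esi\}{\times}\g_1{\times}\g_1)$ of ${\rm End}(\mathbb V)^3$. By \cite{Pr}, they are generated by traces of words in $\esi,x,y$ and their adjoints. The adjoints only introduce signs.

The matrix $\esi$ anticommutes with $x$ and $y$. Over $\cR$, each word therefore equals $\pm x^iy^j$ or $\pm\esi x^iy^j$. If $w$ commutes with $x$, then $\tr(\esi xw)=-\tr(x\esi w)=-\tr(\esi xw)$, and similarly for $y$. So $\tr(\esi x^iy^j)=0$ for $i+j>0$. Thus the $\tr(x^iy^j)$ generate $\cR^{\hat G_0}$. This ring is $\cR^{G_0}$, except in the last case, where $\hat G_0=\Or_p{\times}\Or_q$.

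In that case, regard $(x,y)$ as a linear map $\varphi\colon Z\to\C^p$, where $Z=\C^q{\otimes}\C^2$ is symplectic with bivector $\varpi$. Up to a scalar, the $\gt{so}_p$-component of $[x,y]$ is $\Lambda^2\varphi(\varpi)$. The $\SO_p$-invariants are generated by the $\Or_p$-invariants and the entries of $\Lambda^p\varphi$. Since $p>q$, we have $\Lambda^pZ=\varpi\wedge\Lambda^{p-2}Z$, so these entries vanish in $\cR$. Hence $\cR^{\SO_p}=\cR^{\Or_p}$.

This ring is generated by the entries of the operators $x^2,xy,y^2$ on $\C^q$. Over $\cR$, they are symmetric and commute. By \cite{ATZ}, the $\SO_q$-invariants of matrices are generated by the $\Or_q$-invariants and, for even $q$, by polarised Pfaffians of skew parts of words. Here the skew parts vanish. Therefore $\cR^{G_0}=\cR^{\hat G_0}$ again.

Finally, $\tr(x^iy^j)$ is proportional in $\cR$ to a coefficient of $\tr(x+ty)^{i+j}$. It is fixed by $\sigma$, because $\sigma$ is linear and fixes $\C[\g_1]^{G_0}$.
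\end{proof}

Non-trivial characters require one more calculation.

\begin{prop}\label{det}
Let $\g=\gt{sl}_{2n}$ and let $\g_1$ consist of the matrices $x=\left(\begin{smallmatrix}0&x_+\\x_-&0\end{smallmatrix}\right)$ on $\mathbb V_+{\oplus}\mathbb V_-$, where $\mathbb V_\pm=\C^n$. The involution $\sigma_0\colon(x_+,x_-)\mapsto(x_+^t,x_-^t)$ acts trivially on $\cR^{\SL_n\times\SL_n}$.
\end{prop}
\begin{proof}
Let $\Phi$ be a square matrix over $\C[X,Y]$ whose rows and columns are labelled by signs. We require an entry to be an even polynomial if its two labels agree, and an odd one otherwise. Substituting $(x,y)$ gives a map between two direct sums of spaces $\mathbb V_\pm$. Let $D(\Phi)\in\cR$ be its determinant. By \cite{SvdB}, the semi-invariants of a quiver are spanned by determinants of block matrices whose blocks are linear combinations of paths. Hence the $D(\Phi)$ span $\cR^{\SL_n\times\SL_n}$. The function $D$ is multiplicative. It extends to matrices over $\C[[X,Y]]$, with values in the completion of the graded ring $\cR$.

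Fix the labels and a positive bound on the degrees of the entries. It suffices to treat generic $\Phi$. We claim that $\Phi=T\Delta T'$ over $\C[[X,Y]]$, up to the order of rows. Here each of $T,T'$ has equal row and column labels, and $\Delta$ is diagonal, with entries equal to $1$ or odd.

Split off the invertible part of the constant term of $\Phi$ by row and column operations. What remains is a square matrix whose rows carry one sign and whose columns carry the other. Its linear part is a generic pencil, so we may take it to be diagonal with pairwise non-proportional entries $l_i$. For $i\ne j$, each form of odd degree at least $3$ equals $fl_i+gl_j$ with $f,g$ of positive even degree. Hence the off-diagonal entries can be removed degree by degree. This proves the claim.

The homogeneous components of $D(T)$ and $D(T')$ lie in $\cR^{G_0}$, so $\sigma_0$ fixes them by Proposition~\ref{traces}. Let $w$ be an odd series. Since $x$ and $y$ commute, $\sigma_0$ transposes both non-zero blocks of $w(x,y)$. Hence it fixes $D(\Delta)$ too.
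\end{proof}

\section{The exceptional types}

We now apply Proposition~\ref{test} to the pairs (\ref{two}), which are EIII and EVII. Let $W=\C^6$. There is a decomposition $\g=\gt{sl}(W)\oplus\gt s\oplus U$ with the following data.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\g&\gt s&U&\esi&\dim\g_1&r&\dim M\\ \hline
{\bf E}_6&\gt{sl}_2&\Lambda^3W{\otimes}\C^2&{\rm diag}(1^4,(-1)^2)&32&2&16\\
{\bf E}_7&\gt{sl}_3&(\Lambda^2W{\otimes}\C^3)\oplus(\Lambda^2W{\otimes}\C^3)^*&{\rm diag}(1^3,(-1)^3)&54&3&28\\ \hline
\end{array}
$$
Let $\theta$ be the action of $(\esi,-1)\in\SL_6{\times}\SL_2$ or of $i\esi\in\SL_6$, respectively. It acts as $\esi$ on $\gt{sl}(W)$, trivially on $\gt s$, and as $-\esi$ on $U$. Here $\esi$ also stands for the induced operator on tensors. The value of $\dim\g_1$ shows that these are the required involutions. The centre of $\g_0$ is spanned by the traceless part of $\esi$.

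\subsection{Nilpotent orbits}
A nilpotent $e\in\gt{sl}(W)\cap\g_1$ lies in an $\gt{sl}_2$-triple $(e,h,f)$ of $\gt{sl}(W)$ with $h\in\g_0$, $f\in\g_1$. The space $W$ is a sum of $\esi$-stable irreducible $\gt{sl}_2$-modules. We write $V_n^\pm$ for such a block of dimension $n$, the sign being the eigenvalue of $\esi$ on its highest weight vector. The block contributes $2\binom{n+1}{3}$ to $\tr(h^2)$. To $\tr(\esi h)$ it contributes $\pm n$ if $n$ is even and $0$ otherwise.

Both traces can be expressed through the Killing form of $\g$ and the centre of $\g_0$. Hence they depend only on $G_0{\cdot}e$. The table gives $\frac12\tr(h^2)$ and the number of possible values of $\tr(\esi h)$.
$$
\begin{array}{|c|ccccccccccc|}
\hline
\text{partition}&1^6&21^4&2^21^2&2^3&31^3&321&3^2&41^2&42&51&6\\ \hline
\frac12\tr(h^2)&0&1&2&3&4&5&8&10&11&20&35\\
{\bf E}_6&1&2&3&0&1&2&1&2&0&1&0\\
{\bf E}_7&1&2&3&4&1&2&1&2&4&1&2\\ \hline
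\end{array}
$$
We have found $13$ and $23$ distinct orbits. By \cite{Dj}, these are the total numbers of nilpotent $G_0$-orbits in $\g_1$, counting zero. Thus every nilpotent orbit meets $\gt{sl}(W)$, and it is determined by the partition and the signs of the even blocks. The Chevalley involution attached to the diagonal torus commutes with $\theta$ and replaces $W$ by $W^*$. It reverses the signs of all even blocks. We may therefore prescribe the sign of one even block.

If $W$ contains both $V_n^+$ and $V_n^-$, then $\g_{1,e}$ contains a non-zero semisimple element interchanging them, and {\sf(a)} holds. The orbits that have no such representative are
\begin{equation}\label{list}
\begin{array}{ll}
{\bf E}_6:&2^21^2,\ \ 41^2,\ \ 321,\ \ 3^2,\ \ 51;\\
{\bf E}_7:&2^3,\ \ 321,\ \ 42,\ \ 51,\ \ 6,
\end{array}
\end{equation}
where blocks of equal size have equal signs.

\subsection{Centralisers}
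The space $\g_e$ is spanned by highest weight vectors. Their signs are given by the Clebsch--Gordan rule:
\begin{equation}\label{CG}
(V_n^{s})^*=V_n^{(-1)^{n-1}s},\qquad
V_m^s\otimes V_n^{s'}=\bigoplus_{0\le j<\min(m,n)}V_{m+n-1-2j}^{(-1)^jss'} .
\end{equation}
The summands of $\Lambda^2V_n^s$ are those with odd $j$. To obtain $\g_{1,e}$, one takes the highest weight vectors of sign $-$ in $\gt{sl}(W)$ and of sign $+$ in $U$.

\begin{lm}\label{even}
Condition {\sf(b)} holds for the orbits $3^2$, $51$ in ${\bf E}_6$ and for the orbits $2^3$, $42$, $51$, $6$ in ${\bf E}_7$ that are listed in (\ref{list}).
\end{lm}
\begin{proof}
These elements are even, by the description of $U$. In ${\bf E}_6$, all their blocks have sign $+$. For $51$, rule (\ref{CG}) gives $\dim\g_{1,e}=2=r$, and Lemma~\ref{smooth} applies with $y=0$. For $3^2$, it gives $\dim\g_{1,e}=8$ and shows that the centraliser of the triple lies in $\g_0$. This centraliser is of type ${\bf G}_2$, since $e$ has Bala--Carter label $2A_2$, see \cite[\S13.1]{Ca}. It acts on $\g_{1,e}$ non-trivially, as is seen already in $\gt{sl}(W)$. Hence $\g_{1,e}=\C^7\oplus\C$, and the index equals $2$.

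For ${\bf E}_7$ we exhibit a suitable $y\in\gt{sl}(W)\cap\g_{1,e}$. The pair $(e,y)$ is the same as a structure of a $\mathbb Z/2\mathbb Z$-graded module on $W$ over $P=\C[X,Y]$, where $X$ and $Y$ are odd and $X$ acts as $e$. Take the following modules and their parity shifts. In a direct sum, all generators have the same parity.
$$
\begin{array}{ll}
2^3:&P/(X^2,Y)\oplus P/(X^2,Y-X)\oplus P/(X^2,Y+X),\\
42,\text{ equal signs}:&P/(X^4,Y)\oplus P/(X^2,Y-X),\\
42,\text{ opposite signs}:&P/(Y^2,(X+Y)^3),\\
51:&P/(XY,X^4-Y^2),\\
6:&P/(X^6,Y).
\end{array}
$$
An element of sign $-$ in $\Lambda^2W^*$ is an odd skew form $\beta$. It is annihilated by $e$ and $y$ if and only if these operators are self-adjoint for the odd symmetric form $\beta(\esi\,\cdot\,,\,\cdot\,)$. Let $b(W)$ be the dimension of the space of such symmetric forms. Let $a(W)$ be the dimension of the space of even $P$-endomorphisms of $W$. Then
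$$
\dim(\g_{0,e})_y=8+(a(W)-1)+3b(W)+3b(W^*).
$$

For a cyclic module $P/J$, the numbers $a$ and $b$ are the dimensions of the even and odd parts of the ring $P/J$. In the two decomposable cases, the annihilators of any two summands add up to $(X,Y)$. A homomorphism between two summands thus sends the generator into the socle, so it is odd. An invariant pairing between two summands factors through their tops, so it is even. Neither contributes. Hence $a(W)=b(W)=3$ in all cases.

All the summands are complete intersections, and $W^*$ is isomorphic to $W$ up to a parity shift. So $b(W^*)=3$ as well. We get $\dim(\g_{0,e})_y=28=\dim M$, and Lemma~\ref{smooth} applies.
\end{proof}

\begin{lm}\label{odd}
Condition {\sf(c)} holds for the remaining orbits in (\ref{list}).
\end{lm}
\begin{proof}
Let $F\,dy$ be a non-zero invariant form of top degree on $\g_{1,e}$. Let $\lambda$ be a one-parameter subgroup of $G_0$ fixing $e$, and let $w$ be the sum of its weights on $\g_{1,e}$. Then $F$ is $\gt s$-invariant and has weight $-w$, i.e., $F(\lambda(t)y)=t^{-w}F(y)$.

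{\bf 1.} Consider $2^21^2$ and $41^2$ in ${\bf E}_6$. Write $W=W'\oplus W''$, where $W'$ is the sum of the even blocks. We may assume that all blocks have sign $+$. Let $\lambda$ have weight $-1$ on $W'$ and $2$ on $W''$. The non-zero weights in $\g$ are $\pm3$. Weight $-3$ occurs on $W'{\otimes}W''^*\subset\gt{sl}(W)$, whose blocks have sign $+$, and on $\Lambda^3W'{\otimes}\C^2\cong W'^*{\otimes}\C^2\subset U$, whose blocks have sign $-$. Neither meets $\g_{1,e}$. The space $W''{\otimes}W'^*$ of weight $3$ does meet it. So all weights on $\g_{1,e}$ are non-negative and $w>0$. No polynomial has weight $-w$.

{\bf 2.} Consider $W=V_3^+\oplus V_2^+\oplus V_1^+$ in ${\bf E}_6$. Let $\lambda$ have weights $1,1,-5$ on the blocks. By (\ref{CG}), the weights on $\g_{1,e}\cap\gt{sl}(W)$ are $0,0,0,0,-6$, and $\g_{1,e}\cap U$ is the sum of two copies of $\C^2$, of weights $3$ and $-3$. Thus $w=-6$. The $\gt{sl}_2$-invariants are generated by five coordinates and a determinant of weight $0$. None of these has positive weight, so $F$ cannot have weight $6$.

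{\bf 3.} Consider $W=V_3^+\oplus V_2^+\oplus V_1^-$ in ${\bf E}_7$, with the same $\lambda$. The weights on $\g_{1,e}\cap\gt{sl}(W)$ are $0,0,0,0,6,6,-6$. The space $\g_{1,e}\cap U$ is the sum of $\C^3$, of weight $2$, and of two copies of $(\C^3)^*$, of weights $-2$ and $4$. These come from $V_3{\otimes}V_2$, $V_3^*{\otimes}V_2^*$, and $V_2^*{\otimes}V_1^*$. Thus $w=18$.

The $\gt{sl}_3$-invariants are generated by seven coordinates and two pairings, of weights $0$ and $6$. The only generator of negative weight is the coordinate $z$ on $\Hom(V_3,V_1)\cap\g_e$. Hence $z$ divides $F$. Factors of a semi-invariant of a connected group are semi-invariants, so the hyperplane $z=0$ is $\g_{0,e}$-stable. However, there are surjections $\eta\colon V_3\to V_2$ in $\g_{1,e}$ and $\xi\colon V_2\to V_1$ in $\g_{0,e}$. They satisfy $z(\eta)=0$ and $z([\xi,\eta])=z(\xi\eta)\ne0$, a contradiction.
\end{proof}

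\begin{prop}\label{exc}
For the pairs (\ref{two}), $\sigma$ acts trivially on $\cA$. For the pairs AII of rank at least $2$, EIV, EVI, EIX, and FII, we have $\sigma\in G_0$.
\end{prop}
\begin{proof}
We begin with the second assertion. The group ${\rm Aut}(\g)^\theta/G_0$ is the outer automorphism group of the corresponding real form, which is listed in \cite{Gu}. It is trivial for EVI, EIX, and FII. For AII and EIV it is generated by $\theta$. In these two cases $\theta$ changes the sign of a cubic invariant on $\g_1$, whereas $\sigma$ fixes it.

The slices of the pairs (\ref{two}) are read off from the Satake diagrams. Their irreducible factors of positive rank are $(\gt{so}_8,\gt{so}_7)$ and $(\gt{sl}_6,\gt{gl}_5)$ for ${\bf E}_6$, and
$$
(\gt{sl}_2,\gt{gl}_1),\quad(\gt{so}_{10},\gt{so}_9),\quad(\gt{so}_{12},\gt{so}_{10}{\oplus}\gt{so}_2),\quad({\bf E}_6,{\bf F}_4)
$$
for ${\bf E}_7$. The ring $\cR(s)$ is the tensor product of the rings attached to these factors and to the centre. By Proposition~\ref{traces} and the previous paragraph, $\sigma$ fixes its invariants. The nilpotent orbits outside (\ref{list}) satisfy {\sf(a)}, and the others are covered by Lemmas~\ref{even} and~\ref{odd}. Hence Proposition~\ref{test} applies.
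\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\nu=1$. Suppose first that $\dim\g^\alpha+\dim\g^{2\alpha}\le2$ for every restricted root $\alpha$, where $\g^\alpha$ is the root space. Levasseur and Stafford (\cite{LS}) proved that $\cD\g_0$ is then the annihilator of $\C[\g_1]^{G_0}$ in $\cD$. For $P\in\cD^{G_0}$, the operator $\sigma(P)-P$ lies in this annihilator. So $\sigma$ acts trivially on $\cA$. This covers the pairs $(\gt h{\oplus}\gt h,\gt h)$, the pairs with $r={\rm rk}\,\g$, and EII. All other irreducible pairs appear in Proposition~\ref{traces} or~\ref{exc}. Now apply Corollary~\ref{class} and Lemma~\ref{quant}.

Let $\nu\ne1$. Then $G_0$ is a Levi subgroup of a maximal parabolic subgroup, and $G_0/G_0'\cong\C^\times$. If $\sigma$ inverted this quotient, then $\nu^2=1$, and hence $\nu=1$. So $\sigma$ fixes the centre of $\g_0$. Modulo $G_0$, it is a diagram automorphism fixing the node that defines $G_0$. If this automorphism is trivial, then $\sigma\in M$ and there is nothing to prove.

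Otherwise the pair is the one in Proposition~\ref{det}, or $(\gt{so}_{p+2},\gt{so}_p{\oplus}\gt{so}_2)$ with even $p\ge6$. In both cases $\sigma$ is unique modulo $M$. We may take $\sigma=\sigma_0$ in the first case, and a reflection in $\Or_p$ fixing $\gt c$ in the second. By Propositions~\ref{det} and~\ref{traces}, $\sigma$ acts trivially on $\cR^{G_0'}$. Corollary~\ref{class} completes the proof.
\end{proof}

\section{Multiplicity one}\label{global}

Two general results are needed. In both, distributions are tempered (Schwartz) distributions.
\begin{itemize}
\item {\it The Gelfand--Kazhdan criterion} (\cite[Theorem~2.3]{SZ}). Let $H$ be a closed subgroup of a real reductive group $G$, let $\chi$ be a character of $H$, and let $\tau$ be an anti-involution of $G$. Suppose that all distributions $u$ on $G$ with $u(h_1gh_2)=\chi(h_1)\chi(h_2)u(g)$ are $\tau$-invariant. Then $\dim\Hom_H(\pi,\chi)\cdot\dim\Hom_H(\pi^\vee,\chi^{-1})\le1$ for all irreducible $\pi$.
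\item {\it Descent} (\cite[Theorem~3.1.1]{AG}). Let a reductive group $\tilde H$, possibly disconnected, act on a smooth affine variety over $\R$ or $\C$. Let $\tilde\chi$ be a character of $\tilde H$. Suppose that, for each point $x$ with a closed orbit, the normal space to the orbit at $x$ carries no non-zero $(\tilde H_x,\tilde\chi)$-equivariant distribution. Then the variety carries no non-zero $(\tilde H,\tilde\chi)$-equivariant distribution.
\end{itemize}

They are combined as follows. Let $\omega$ be an involution of $G$ with $\omega(H)=H$ and $\chi\circ\omega=\chi^{-1}$, and set $\tau(g)=\omega(g)^{-1}$. The group $\tilde H=(H{\times}H)\rtimes\langle\tau\rangle$ acts on $G$, with $(h_1,h_2){\cdot}g=h_1gh_2^{-1}$. The formulas
$$
\tilde\chi(h_1,h_2)=\chi(h_1)^{-1}\chi(h_2),\qquad\tilde\chi(\tau)=-1
$$
define a character of $\tilde H$. If $u$ is as in the criterion, then $u-\tau u$ is $(\tilde H,\tilde\chi)$-equivariant. It therefore suffices to examine the normal spaces.

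\begin{proof}[Proof of Theorem~\ref{main}]
The representation $\pi$ remains irreducible on the simply connected cover of the derived group of $G$. So we may assume that $G$ is semisimple and simply connected. Then $H=G_0=G^\theta$.

Choose a $\theta$-stable Borel subgroup and a $\theta$-stable maximal torus in it. Choose Chevalley generators such that $\theta(e_\alpha)=\pm e_{\theta\alpha}$ and $\theta(f_\alpha)=\pm f_{\theta\alpha}$, with the same sign. The Chevalley involution $C\colon e_\alpha\leftrightarrow f_\alpha$ commutes with $\theta$. It inverts a maximal torus of $G_0$, so $\chi\circ C=\chi^{-1}$. For semisimple $g$, the element $C(g)$ is conjugate to $g^{-1}$. Comparing Harish-Chandra characters, we get $\pi\circ C\cong\pi^\vee$. Hence the two factors in the Gelfand--Kazhdan criterion are equal, and it remains to verify its hypothesis.

Define $\omega$ on each irreducible factor of $(G,G_0)$ separately. Take $\omega=C$ if the fixed subgroup has a centre of positive dimension, and $\omega=\theta$ otherwise. In the latter case the fixed subgroup has no non-trivial characters, so $\chi\circ\omega=\chi^{-1}$. In the former case the restricted root system is of type $C$ or $BC$, and all its automorphisms, including $-1$, lie in its Weyl group. Hence there is $k\in G_0$ such that $\omega_1={\rm Int}(k)\circ\omega$ acts on $\gt c$ as $-1$. The element $\tau_1=(k,k)\tau$ fixes $\exp\gt c$ pointwise, and $\tilde\chi(\tau_1)=-1$.

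By \cite{Ri}, each closed $G_0{\times}G_0$-orbit in $G$ contains some $a\in\exp\gt c$. Let $L$ be the identity component of the centraliser of $a^2$. It is $\theta$-stable, and $\gt c$ is a Cartan subspace of $\gt l_1$. Right translation identifies the normal space at $a$ with $\g_1\cap\Ad(a)\g_1=\gt l_1$. The stabiliser of $a$ contains the elements $(l,a^{-1}la)$ with $l\in L_0$. They act on $\gt l_1$ as $\Ad(l)$, and $\tilde\chi$ restricts to
$$
\nu(l)=\chi(l)^{-1}\chi(a^{-1}la).
$$
This character is trivial on the centraliser of $\gt c$.

The element $\tau_1$ acts on $\gt l_1$ as $-\Ad(a)\omega_1$. This is the restriction of the automorphism $\sigma=\theta\circ\Ad(a)\circ\omega_1$ of $\gt l$, which commutes with $\theta$ and fixes $\gt c$ pointwise. The equalities $\omega_1(a)=a^{-1}$ and $\chi\circ\omega_1=\chi^{-1}$ give $\nu\circ\sigma=\nu$. By Theorem~\ref{local}, every $(L_0,\nu)$-equivariant distribution on $\gt l_1$ is $\tau_1$-invariant. Since $\tilde\chi(\tau_1)=-1$, the hypothesis of the descent theorem is satisfied.
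\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Take $\omega(g)=(g^t)^{-1}$, so that $\tau$ is transposition. Again $\pi\circ\omega\cong\pi^\vee$ and $\chi\circ\omega=\chi^{-1}$, and only the normal spaces have to be examined.

Let $H$ be the centraliser of $\esi={\rm diag}(1^p,(-1)^q)$. The double coset of $g$ is determined by the conjugacy class of the pair of involutions $(\esi,g\esi g^{-1})$. Closed orbits correspond to semisimple representations of the infinite dihedral group, cf.~\cite[\S4]{JR}. Separate the eigenvalues $1$ and $-1$ of $g\esi g^{-1}\esi$ from the others. We obtain a representative
$$
g=1\oplus w\oplus\begin{pmatrix}A&1_k\\1_k&1_k\end{pmatrix},\qquad w=\begin{pmatrix}0&1_m\\1_m&0\end{pmatrix},
$$
where $\esi$ has signatures $(p',q')$, $(m,m)$, $(k,k)$ on the summands, and $A$ is semisimple with no eigenvalue $0$ or $1$. Choose $h_0$ with $h_0A^th_0^{-1}=A$. Let $h\in H$ be ${\rm diag}(h_0,h_0)$ on the third summand and the identity on the others. Then $\tau_1=(h,h)\tau$ fixes $g$, and $\tilde\chi(\tau_1)=-1$.

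The normal space consists of the matrices that anticommute with $\esi$ and $g\esi g^{-1}$. Both this space and the stabiliser split into three parts. Let $\nu$ denote the restriction of $\tilde\chi$ to each factor of the stabiliser.
\begin{itemize}
\item[\sf(i)] The group $\GL_{p'}(\R){\times}\GL_{q'}(\R)$ acts on block anti-diagonal matrices, $\nu=1$, and $\tau_1(x)=x^t$.
\item[\sf(ii)] The group $\GL_m(\R){\times}\GL_m(\R)$ acts on block anti-diagonal matrices, $\nu(h_1,h_2)$ is a character of $\det h_1/\det h_2$, and $\tau_1(x)=wx^tw$.
\item[\sf(iii)] The centraliser of $A$ acts by conjugation on its Lie algebra, $\nu=1$, and $\tau_1(x)=h_0x^th_0^{-1}$. This algebra is a product of real and complex matrix algebras. The anti-automorphism $\tau_1$ fixes its centre, so on each factor it is transposition up to an inner automorphism.
\end{itemize}
We apply Lemma~\ref{gauss} to each part. The ideal $I$ is generated by the entries of $[x,y]$, where $y=\bar x^t$. As in Proposition~\ref{traces}, the invariants of the maximal compact subgroup modulo $I$ are generated by the $\tr(x^iy^j)$. These are fixed by $x\mapsto x^t$ and by $x\mapsto wx^tw$. The only case left is {\sf(ii)} with $\nu$ restricting to $\det\otimes\det$ on $\Or_m{\times}\Or_m$.

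By \cite{ATZ}, applied to the pair $(\esi,x)$ as before, the semi-invariants of this weight are generated over the invariants by Pfaffians of skew polynomials in $\esi,x,y$. Modulo $I$, such a polynomial is obtained by substituting $(x,y)$ in
$$
\Phi=\begin{pmatrix}a&b\\-b'&c\end{pmatrix},\qquad a,b,c\in\C[X,Y].
$$
Here the prime interchanges $X$ and $Y$, the polynomial $b$ is odd, and $a,c$ are even with $a'=-a$, $c'=-c$. It suffices to treat generic $\Phi$. Then $b$ and $b'$ generate the maximal ideal of $\C[[X,Y]]$, and $a=fb'-f'b$ for an odd series $f$ of order one less than that of $a$.

Congruence by $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ preserves the Pfaffian. It replaces $b$ by $b+fc$, and $a$ by $ff'c$, which has at least twice the order of $a$. Iterating, we reach $a=0$ in the completion. The Pfaffian is then, up to sign, the determinant of the upper right block. The map $x\mapsto wx^tw$ transposes this block, because $x$ and $y$ commute. So it fixes the Pfaffian.

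By Lemma~\ref{gauss}, every $\nu$-equivariant distribution on the normal space is $\tau_1$-invariant. Descent and the Gelfand--Kazhdan criterion complete the proof.
\end{proof}

\end{document}
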